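# A short proof of the quantitative collapse of concurrent games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault and Paquet proved that summing over positive witnesses defines an interpretation-preserving functor from thin concurrent games to the weighted relational model. We give a short proof from the definitions of the two models. Composition and identities follow from one counting formula, and promotion from a direct bijection. The proof also removes their hypothesis that the semiring has integer division.

## 1. Introduction

The weighted relational model [LMMP] interprets a program as a matrix over a continuous semiring $\mathcal R$. Thin concurrent games [CCW19] interpret it as a strategy. Clairambault and Paquet [CP] proved that the matrix is obtained from the strategy by summing over its *positive witnesses*, and that this collapse is a structure-preserving functor. They assume that $\mathcal R$ has *integer division*: $nr=nr'$ implies $r=r'$ for every integer $n\ge1$.

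**Previous proofs.** Positive witnesses, and the first proof that they compose, are due to Clairambault [Cl]. Clairambault and Forest [CF] later obtained an analogue for thin spans of groupoids, covering the simply typed λ-calculus with weights in $\mathbb N\cup\{\infty\}$. In that model, synchronisation up to symmetry is part of the definition. For games, I know of no proof of the full theorem simpler than that of [CP], which has two hard parts.

- **Composition** [CP, §4.3 and §A.3] imports four lemmas on symmetries from [CCW19] and a deadlock-freedom lemma from [CC]. It introduces two kinds of witnesses decorated with symmetries, and proves a lifting lemma in each direction between them. It then builds a chain of bijections between witness sets padded with three symmetry groups.
- **The exponential** [CP, §5.3.1] uses a second chain of bijections, padded with isotropy groups.

In both parts the padding is finally cancelled in $\mathcal R$, using integer division.

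**What is new.**

1. One formula (Lemma 1) counts the configurations on which two opposing prestrategies agree. The witnesses of a strategy, of a composite and of copycat are three instances of it. Functoriality becomes a line of arithmetic. Decorated witnesses, the factorisation lemma for symmetries and the action of negative symmetries on strategies are not needed.
2. Promotion is preserved by a direct bijection of witnesses, with no groups involved.
3. The theorem holds for every commutative continuous semiring. Whether integer division is needed was left open in [CP, §6.2.1].

**Credit.** The lifting step in Lemma 1 is the weak bipullback property of [CCW19, Lemma 3.23], together with its known uniqueness clause. We prove both in one induction. The resulting count follows the pattern of groupoid cardinality [BHW]. Formula (3) below appears as a side result in [CP, §C.1], and has an analogue in [CF]. Lemma 3 comes from [CCW15, CC], and our proof condenses the minimal-cycle argument of [CC].

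From the literature we take only the constructions of the two models being compared, which we recall as needed. Everything else, including deadlock-freedom, is proved here.

## 2. Definitions and statement

The definitions are those of [CP].

### Weighted relations

Let $\mathcal R$ be a commutative *continuous* semiring: it is a complete partial order with least element $0$, and both operations are continuous. An infinite sum is the supremum of its finite partial sums. Such sums can be regrouped freely, and products distribute over them. The category $\mathcal R\text{-Rel}$ has sets as objects and $\mathcal R$-valued matrices as morphisms.

### Games

Configurations of event structures are finite, and $\to$ denotes immediate causality. An *isomorphism family* is a groupoid of bijections between configurations, called *symmetries*. It is closed under restriction to subconfigurations, and each symmetry extends to any configuration containing its domain. We write $x\cong y$ for symmetric configurations, and

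$$g(x)=\text{the number of symmetries }x\cong x.$$

If $x\cong y$, there are exactly $g(x)$ symmetries from $x$ to $y$.

A *thin concurrent game* is an event structure with polarities $\pm$ on events and a polarity-preserving isomorphism family. This family contains two further isomorphism families, the *positive* and the *negative* symmetries, such that:

- **(G1)** A symmetry that is both positive and negative is an identity.
- **(G2)** A symmetry that extends a positive symmetry by positive events is positive. Likewise with "negative" throughout.

The dual $A^\perp$ reverses polarities and exchanges positive and negative symmetries. Parallel composition $A\parallel B$ is defined componentwise.

An *arena* is such a game whose causal order is a forest, with negative roots and alternating polarities. It carries a symmetry-invariant payoff $\kappa$ from configurations to $\{-1,0,1\}$, with $\kappa(\emptyset)\ge0$. It is *strict* if $\kappa(\emptyset)=1$ and its roots are in pairwise conflict. The letters $S,T$ denote strict arenas.

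Configurations of payoff $0$ are *complete*. The *web* $W(A)$ is the set of symmetry classes of complete configurations. Each $a\in W(A)$ comes with a *canonical* representative $\underline a$: every symmetry $\underline a\cong\underline a$ is uniquely a negative symmetry $\underline a\cong\underline a$ followed by a positive one. Write $g(a)$, $g^+(a)$ and $g^-(a)$ for the numbers of all, positive and negative symmetries $\underline a\cong\underline a$. Canonicity gives

$$g(a)=g^+(a)\,g^-(a). \tag{1}$$

Let $P(a)$ and $N(a)$ be the sets of configurations related to $\underline a$ by a positive and by a negative symmetry, respectively.

### Strategies

A *prestrategy* on a game $G$ is an event structure $\sigma$ with an isomorphism family and a *display map* $\partial:\sigma\to G$. This map is injective on each configuration, and sends configurations to configurations and symmetries to symmetries. Events inherit their polarity from $G$. Whenever $\varphi$ is a symmetry of $\sigma$ with domain $x$, and $x\uplus\{e\}$ is a configuration, we require:

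- **(S+)** *Thinness.* If $e$ is positive, $\varphi$ extends to exactly one symmetry with domain $x\uplus\{e\}$.
- **(S−)** *∼-receptivity.* If $e$ is negative, each symmetry with domain $\partial(x\uplus\{e\})$ that extends $\partial\varphi$ is the image of exactly one extension of $\varphi$ to $x\uplus\{e\}$.

The image of a subconfiguration under a display map or a symmetry is down-closed. Hence:

- **(O)** Display maps reflect the causal order on each configuration, and symmetries are order isomorphisms.

A configuration is *+-covered* if its maximal events are positive. For arenas $A,B$, a *strategy* $\sigma:A\vdash B$ is a prestrategy on $A^\perp\parallel B$ with the following properties, where we write $\partial x=x_A\parallel x_B$.

- *Negative:* minimal events are negative.
- *Receptive:* each extension of $\partial x$ by a negative event lifts uniquely to an extension of $x$.
- *Courteous:* if $d\to e$, with $d$ positive or $e$ negative, then $\partial d\to\partial e$.
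- *Visible:* the image of any chain $e_1\to\dots\to e_n$ with $e_1$ minimal is a configuration.
- *Exhaustive:* $\kappa(x_A)\le\kappa(x_B)$ for every +-covered $x$. This is the payoff condition of [CP], unfolded.

A strategy also carries a symmetry-invariant valuation $V$ from +-covered configurations to $\mathcal R$. These strategies are the morphisms of $\mathcal R\text{-Strat}$. The unweighted model is the case $V=1$.

Strategies are compared up to *positive isomorphism*. This is an isomorphism of event structures with symmetry that preserves valuations and commutes with the display maps up to a positive symmetry of $A^\perp\parallel B$.

As in [CP], operations on strategies are described by their +-covered configurations; see [CC] for the constructions. For $\sigma:A\vdash B$ and $\tau:B\vdash C$, the +-covered configurations of $\tau\odot\sigma$ are the pairs $(x,y)$ of +-covered configurations such that $x_B=y_B$ and the causal orders of $x$ and $y$, glued over $B$, have an acyclic union. Such a pair displays as $x_A\parallel y_C$ and has valuation $V(x)V(y)$. The other operations are recalled in §5.

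### The theorem

For $\sigma:A\vdash B$, $a\in W(A)$ and $b\in W(B)$, define the *positive witnesses* and the *collapse* by

$$\operatorname{wit}_\sigma(a,b)=\{x\text{ +-covered}: x_A\in N(a),\ x_B\in P(b)\},\qquad ({\textstyle\int}\sigma)_{a,b}=\sum_{x\in\operatorname{wit}_\sigma(a,b)}V(x).$$

The language $\mathcal R$-PCF is PCF with a nondeterministic boolean $\mathbf{coin}$ and terms $r\cdot M$ for $r\in\mathcal R$. Write $[\![M]\!]$ for the strategy of a term and $[\![M]\!]^{\rm rel}$ for its matrix. We identify the web of a type with its relational interpretation, by the bijections recalled in §5.1.

**Theorem.** *Let $\mathcal R$ be any commutative continuous semiring.*

1. *The assignment $A\mapsto W(A)$, $\sigma\mapsto\int\sigma$ is a relative Seely ∼-functor $\mathcal R\text{-Strat}\to\mathcal R\text{-Rel}$. That is, it is invariant under positive isomorphism, and it preserves composition, identities, the symmetric monoidal structure, projections, evaluation, dereliction, promotion and the Seely isomorphisms. It also preserves directed suprema.*
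2. *For every term $\Gamma\vdash M:A$ of $\mathcal R$-PCF, we have $[\![M]\!]^{\rm rel}=\int[\![M]\!]$.*

In particular, take $\mathcal R=\mathbb N\cup\{\infty\}$ and a term without scalars. All valuations are then $1$, so $[\![M]\!]^{\rm rel}_{\gamma,a}$ is the number of elements of $\operatorname{wit}_{[\![M]\!]}(\gamma,a)$.

## 3. The counting formula

Let $\sigma$ be a prestrategy on $G$ and $\tau$ a prestrategy on $G^\perp$, with configurations $x$ and $y$. A symmetry $\theta:\partial x\cong\partial y$ identifies the events of $x$ with those of $y$. Call $\theta$ *secured* if, under this identification, the union of the two causal orders is acyclic.

**Lemma 1.** *Suppose that $\partial x\cong\partial y$ and that every symmetry $\partial x\cong\partial y$ is secured. Then*

$$\#\{(x',y') : x'\cong x,\ y'\cong y,\ \partial x'=\partial y'\}=\frac{g(\partial x)}{g(x)\,g(y)}.$$

*Proof.* Consider the pairs of symmetries $(\varphi:x\cong x',\ \psi:y\cong y')$ with $\partial x'=\partial y'$. Each pair $(x',y')$ being counted arises from exactly $g(x)g(y)$ of them. Each $(\varphi,\psi)$ determines one of the $g(\partial x)$ symmetries $\theta:\partial x\cong\partial y$, by the equation

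$$\partial\varphi=\partial\psi\circ\theta.$$

It therefore suffices to show that, for each $\theta$, this equation has exactly one solution with domains $x,y$.

Since $\theta$ is secured, we can list the identified events in an order compatible with both causal orders. The first $k$ events form configurations $x_k$ and $y_k$. Let $\theta_k$ be the corresponding restriction of $\theta$. We show by induction that $\partial\varphi_k=\partial\psi_k\circ\theta_k$ has exactly one solution with domains $x_k,y_k$.

The case $k=0$ is trivial. A solution for $k+1$ restricts to a solution for $k$, so it must extend $(\varphi_k,\psi_k)$. The next event is positive for one prestrategy and negative for the other. By symmetry, suppose it is positive for $\sigma$. By (S+), there is exactly one choice of $\varphi_{k+1}$. The equation then prescribes
$$\partial\psi_{k+1}=\partial\varphi_{k+1}\circ\theta_{k+1}^{-1},$$
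which is a symmetry extending $\partial\psi_k$. By (S−), there is exactly one such $\psi_{k+1}$. ∎

To apply the formula to witnesses, we view $N(a)$ and $P(a)$ as symmetry classes of prestrategies. Let $A_-$ be the event structure of $A$ with only its negative symmetries, displayed by the identity. Define $A_+$ likewise.

**Lemma 2.** *$A_-$ is a prestrategy on $A$, and $A_+$ is a prestrategy on $A^\perp$.*

*Proof.* The claims are dual, so consider $A_-$. Condition (S−) is (G2). For (S+), an extension exists because the negative symmetries form an isomorphism family. If $\theta_1,\theta_2$ are two extensions, then $\theta_2\theta_1^{-1}$ is negative. It also extends an identity by a positive event, so it is positive by (G2). By (G1), $\theta_1=\theta_2$. ∎

Apply Lemma 1 to $A_-$ and $A_+$, both at $\underline a$. Every symmetry is secured by (O). So $N(a)\cap P(a)$ has $g(a)/(g^-(a)g^+(a))=1$ element:

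$$N(a)\cap P(a)=\{\underline a\}. \tag{2}$$

We will also use that a parallel composition of prestrategies is a prestrategy. This holds because (S+) and (S−) concern one event, hence one component, at a time.

## 4. Composition

Fix strategies $\sigma:A\vdash B$ and $\tau:B\vdash C$.

**Lemma 3 (no deadlock).** *Let $x,y$ be configurations of $\sigma,\tau$, and let $\theta:x_B\cong y_B$. Glue $x$ and $y$ over $B$ along $\theta$. Then the union of the causal orders $<_\sigma$ and $<_\tau$ is acyclic.*

*Proof.* The shared events form a forest $F$ under the order of $B$. Write $e^*$ for the parent of $e$. By (O), $e^*$ precedes $e$ in both causal orders. For $\rho\in\{\sigma,\tau\}$ and $d<_\rho e$ in $F$, we have two facts.

- **(a)** If $e$ is negative for $\rho$, then $e$ has a parent and $d\le_\rho e^*$. Indeed, choose $p$ with $d\le_\rho p\to e$. Courtesy gives $p=e^*$.
- **(b)** If $e$ has a parent, then $d\le_\rho e^*$ or $e^*<_\rho d$. Indeed, take a chain of immediate causalities from a minimal event through $d$ to $e$. By visibility it contains $e^*$.

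Suppose there is a cycle. An event outside $F$ belongs to only one of the two orders, so it can be skipped by transitivity. Thus there is a cycle

$$e_0<_{\rho_0}e_1<_{\rho_1}\cdots<_{\rho_{n-1}}e_n=e_0$$

in $F$, with indices read modulo $n$. Choose one that minimises the sum of the depths of the $e_i$, where roots have depth $1$.

The $\rho_i$ alternate, since otherwise we could delete an event. Moreover, we never have $e_i\le_{\rho_i}e_{i+1}^*$. Otherwise we could replace $e_{i+1}$ by its parent, or delete it if that parent is $e_i$. By (a), each $e_{i+1}$ is therefore positive for $\rho_i$. By alternation, each $e_i$ is negative for $\rho_i$.

Suppose $e_{i+1}$ has a parent. By (b), $e_{i+1}^*<_{\rho_i}e_i$. By (a), $e_i$ has a parent too, and $e_{i+1}^*\le_{\rho_i}e_i^*$. This inequality is strict, because the two parents have opposite polarities.

Some $e_i$ is positive in $B$, and so has a parent. Going backwards around the cycle, every $e_i$ has a parent. The parents form a cycle in the reverse direction with smaller total depth, a contradiction. ∎

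**Proposition 4.** *For $a\in W(A)$ and $c\in W(C)$,*
$$({\textstyle\int}(\tau\odot\sigma))_{a,c}=\sum_{b\in W(B)}({\textstyle\int}\sigma)_{a,b}\,({\textstyle\int}\tau)_{b,c}.$$

*Proof.* By Lemma 3, $\operatorname{wit}_{\tau\odot\sigma}(a,c)$ consists of all pairs $(x,y)$ of +-covered configurations with

$$x_A\in N(a),\qquad x_B=y_B,\qquad y_C\in P(c).$$

Exhaustivity gives $0\le\kappa(x_B)\le0$, so $x_B$ lies in some $b\in W(B)$.

Fix $b$. Let $X$ be a symmetry class of +-covered configurations of $\sigma$ displayed in the classes $(a,b)$. Let $Y$ be such a class of $\tau$ over $(b,c)$. Put

$$w(X)=\#(X\cap\operatorname{wit}_\sigma(a,b)),\qquad w(Y)=\#(Y\cap\operatorname{wit}_\tau(b,c)),$$
$$w(X,Y)=\#\big((X\times Y)\cap\operatorname{wit}_{\tau\odot\sigma}(a,c)\big).$$

Choose $x\in X$ and $y\in Y$.

First apply Lemma 1 to $\sigma$ and $A_-\parallel B_+$, at the configurations $x$ and $\underline a\parallel\underline b$. Every symmetry is secured, because by (O) the second causal order is contained in the first. The pairs counted correspond exactly to the witnesses in $X$. Using (1),

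$$w(X)=\frac{g(a)\,g(b)}{g(x)\cdot g^-(a)\,g^+(b)}=\frac{g^+(a)\,g^-(b)}{g(x)}. \tag{3}$$

Likewise, $w(Y)=g^+(b)\,g^-(c)/g(y)$.

Next apply Lemma 1 to $\sigma\parallel C_+$ and $A_-\parallel\tau$, which are prestrategies on $A^\perp\parallel B\parallel C^\perp$ and its dual. Take the configurations $x\parallel\underline c$ and $\underline a\parallel y$. By (O), the orders of $\underline a$ and $\underline c$ add nothing to those of $x$ and $y$. So every symmetry is secured, by Lemma 3. The pairs counted correspond exactly to the witnesses of $\tau\odot\sigma$ in $X\times Y$. Using (1) again,

$$w(X,Y)=\frac{g(a)\,g(b)\,g(c)}{g(x)\,g^+(c)\cdot g^-(a)\,g(y)}=\frac{g^+(a)\,g^-(b)}{g(x)}\cdot\frac{g^+(b)\,g^-(c)}{g(y)}=w(X)\,w(Y).$$

This is an identity of natural numbers, so we may use it in any semiring. Valuations are constant on symmetry classes, and hence

$$({\textstyle\int}(\tau\odot\sigma))_{a,c}=\sum_b\sum_{X,Y}w(X,Y)\,V(X)V(Y)=\sum_b\Big(\sum_Xw(X)V(X)\Big)\Big(\sum_Yw(Y)V(Y)\Big).$$

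The two factors are $(\int\sigma)_{a,b}$ and $(\int\tau)_{b,c}$. ∎

## 5. The remaining structure

### 5.1 Compound arenas

We recall the constructions on arenas and read off their webs and the sets $P$ and $N$. In the first four, representatives are chosen componentwise.

- **Ground types.** All symmetries are identities. The complete configurations are $\{\mathbf q,v\}$, one for each value $v$.
- **Tensor.** Configurations and symmetries of $A\otimes B$ are those of $A\parallel B$. The web is $W(A)\times W(B)$, with $P(a,b)=P(a)\times P(b)$ and $N(a,b)=N(a)\times N(b)$. The unit $1$ has only the empty configuration, which is complete.
- **Product.** Nonempty configurations and symmetries of $S\mathbin\&T$ are those of $S$ or of $T$. The web is $W(S)+W(T)$, with $P$ and $N$ inherited. The terminal arena $\top$ has empty web.
- **Arrow.** Nonempty configurations and symmetries of $A\multimap S$ are those of $A^\perp\parallel S$ with nonempty part in $S$. The web is $W(A)\times W(S)$, with $P(a,b)=N(a)\times P(b)$ and $N(a,b)=P(a)\times N(b)$.
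- **Exponential.** A configuration of $!A$ is a family $(u_i)_{i\in I}$ of nonempty configurations of $A$, with $I\subset\mathbb N$ finite. It is complete when all its members are. A symmetry consists of a bijection of index sets and symmetries between corresponding members. It is negative when all the member symmetries are negative. It is positive when they are all positive and the bijection is an identity.

Thus $W(!S)$ is the set of finite multisets over $W(S)$. Each multiset $\mu$ has a fixed listing $[a_1,\dots,a_n]$, and its representative is $(\underline{a_i})_{1\le i\le n}$. Directly from the description of symmetries,

$$(u_i)_{i\in I}\in P(\mu)\iff I=\{1,\dots,n\}\text{ and }u_i\in P(a_i)\text{ for all }i, \tag{4}$$

$$(u_i)_{i\in I}\in N(\mu)\iff u_i\in N(a'_i)\text{ for all }i,\text{ for some family with }[a'_i: i\in I]=\mu. \tag{5}$$

The useful point is that (4) fixes the copy indices, whereas (5) ignores them.

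The matrices of these bijections of webs are the comparison isomorphisms of the functor. We treat them as identities. The coherence axioms for a relative Seely functor then say exactly that $\int$ preserves the items listed in part 1 of the theorem.

### 5.2 Promotion

Let $\sigma:{!S}\vdash T$. Its promotion $\sigma^\dagger:{!S}\vdash{!T}$ is the composite of digging, $!S\vdash{!!S}$, with $!\sigma$.

The +-covered configurations of $!\sigma$ are the finite families $(x^i)_{i\in I}$ of nonempty +-covered configurations of $\sigma$. They are displayed memberwise and have valuation $\prod_iV(x^i)$. Each $x^i_T$ is nonempty, since minimal events of $\sigma$ display to roots of $T$. Digging has one +-covered configuration, of valuation $1$, for each configuration of $!!S$. On the left it flattens that family of families, using a fixed bijection $\mathbb N^2\to\mathbb N$.

By Lemma 3, the +-covered configurations of $\sigma^\dagger$ are therefore the same families $(x^i)_{i\in I}$. The right display is $(x^i_T)_{i\in I}$, and the left display is the reindexed disjoint union of the families $x^i_{!S}$.

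By (4), the right display lies in $P([b_1,\dots,b_n])$ exactly when $I=\{1,\dots,n\}$ and $x^i_T\in P(b_i)$ for all $i$. By (5), the left display lies in $N(\mu)$ exactly when $x^i_{!S}\in N(\mu_i)$ for multisets $\mu_i$, necessarily unique, with sum $\mu$. Hence

$$\operatorname{wit}_{\sigma^\dagger}(\mu,[b_1,\dots,b_n])\;=\coprod_{\substack{(\mu_1,\dots,\mu_n)\\ \mu_1+\dots+\mu_n=\mu}}\ \prod_{i=1}^n\operatorname{wit}_\sigma(\mu_i,b_i).$$

Summing valuations gives

$$({\textstyle\int}\sigma^\dagger)_{\mu,[b_1,\dots,b_n]}=\sum_{\mu_1+\dots+\mu_n=\mu}\ \prod_{i=1}^n({\textstyle\int}\sigma)_{\mu_i,b_i}.$$

The right-hand side is the promotion of $\int\sigma$ in $\mathcal R\text{-Rel}$.

### 5.3 Structural morphisms

The structural strategies are variants of copycat, with valuation $1$. The table lists their +-covered configurations by their displays. The *blocks* $u,v$ range over configurations of the component arenas. When the target is strict we omit the empty configuration, which is not a witness. The corresponding relational morphism has entry $1$ at the positions in the last column, and $0$ elsewhere.

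| Strategy | Left display | Right display | Entries equal to 1 |
|---|---|---|---|
| Identity | $u$ | $u$ | $(a,a)$ |
| Associator, unitors, symmetry | a tuple of blocks | the tuple rearranged | a tuple and its rearrangement |
| Projection $S_1\mathbin\&S_2\vdash S_i$ | $u$ in component $i$ | $u$ | $((i,a),a)$ |
| Evaluation $(A\multimap S)\otimes A\vdash S$ | $((u,v),u)$ | $v$ | $(((a,b),a),b)$ |
| Dereliction $!S\vdash S$ | $u$ at index $0$ | $u$ | $([a],a)$ |
| Seely maps between $!S\otimes{!T}$ and $!(S\mathbin\&T)$, in either direction | the blocks of the right display, reindexed by a fixed rule | any configuration, its members being the blocks | $(\mu,\nu)$ and the tagged sum of $\mu$ and $\nu$ |
| Seely maps between $1$ and $!\top$ | $\emptyset$ | $\emptyset$ | the only entry |

In every row, each block occurs twice. By §5.1, the witness condition puts one occurrence in a set $P(a)$ and the other in a set $N(a')$, where $a,a'$ are components of the given web points. For example, a witness of evaluation at $(((a,b),a'),b')$ requires
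$$u\in P(a)\cap N(a'),\qquad v\in N(b)\cap P(b').$$

The intersection $P(a)\cap N(a')$ is empty if $a\ne a'$. By (2), it is a singleton if $a=a'$. Copy indices on the right are fixed by (4). They determine those on the left, on which (5) imposes no condition. So there is exactly one witness at each position in the last column, and none elsewhere. Thus $\int$ preserves all these morphisms.

### 5.4 Proof of part 1

Composition, promotion and the structural morphisms have been treated. The remaining cases follow directly from the definitions.

**Positive isomorphism.** It changes $x_A$ by a negative symmetry and $x_B$ by a positive one. So it restricts to a valuation-preserving bijection on each witness set.

**Tensor.** The +-covered configurations of $\sigma\otimes\tau$ are the pairs of +-covered configurations, with componentwise display and the product valuation. By §5.1, each witness set is the product of the two corresponding witness sets. Hence $\int(\sigma\otimes\tau)=\int\sigma\otimes\int\tau$.

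**Pairing and currying.** The nonempty +-covered configurations of $\langle\sigma,\tau\rangle$ are those of $\sigma$ and those of $\tau$, displayed in the respective components. Currying only rebrackets the display, from $((x_A,x_B),x_S)$ to $(x_A,(x_B,x_S))$. By §5.1, neither operation changes the witness conditions, and neither changes valuations. So both are preserved. Maps into $\top$ are preserved because its web is empty.

**Suprema.** Strategies are ordered by inclusion. The +-covered configurations of a directed supremum are those of its members, with the same displays and valuations. So each witness set of the supremum is a directed union of witness sets, and each finite subset lies in one of them. Since sums are suprema of finite sums, $\int$ preserves the supremum. ∎

### 5.5 Proof of part 2

We use induction on the typing derivation.

**The λ-calculus.** Both models interpret it in the Kleisli category of $!$. They use the same expressions in composition, promotion, tensor, pairing, currying and the structural morphisms. We have shown that $\int$ preserves all of these.

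**Primitives.** The strategies for constants and $\mathbf{coin}$ play no moves in the context. Those for $\mathbf{if}$, $\mathbf{succ}$, $\mathbf{pred}$ and $\mathbf{iszero}$ have source $!S$, where $S$ is a product of ground arenas. All have ground target and valuation $1$. Ground arenas have only identity symmetries. So, by (5), every +-covered configuration with complete displays is a witness.

Each of these strategies has, by definition, exactly one such configuration at each position below, and no others:

- a constant $v$: $([\,],v)$;
- $\mathbf{coin}$: $([\,],\mathbf{tt})$ and $([\,],\mathbf{ff})$;
- a unary primitive computing a function $f$: $([n],f(n))$;
- $\mathbf{if}$: $([(1,\mathbf{tt}),(2,v)],v)$ and $([(1,\mathbf{ff}),(3,v)],v)$.

The relational primitives have entry $1$ at exactly these positions, and $0$ elsewhere.

**Scalars.** The operation $r\cdot(-)$ multiplies valuations by $r$. It therefore multiplies the collapse by $r$, as in the relational model.

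**Recursion.** In both models the fixpoint combinator is $\bigvee_n\Phi^n(\bot)$, where $\Phi(h)=\lambda f.\,f\,(h\,f)$. In games, $\Phi$ also renames events, which does not affect the collapse. The strategy $\bot$ has no positive events, so its only +-covered configuration is empty. Its target is strict, so $\int\bot=0$. By the λ-calculus case, $\int$ commutes with $\Phi$. It therefore preserves each approximant, and by part 1 it preserves their supremum. ∎

## 6. Two consequences

**More semirings.** Dropping integer division strictly extends the theorem. For example, take $\{0,1,2\}$ with the usual order and with addition and multiplication truncated at $2$. This continuous semiring distinguishes no execution, one execution and several executions. It has $1+1=2+2$, so it lacks integer division.

**Independence of representatives.** In [CP, §4.2.2] it is left open whether, for general games, the number of witnesses depends on the choice of canonical representatives. It does not.

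Let $u,u'$ be canonical configurations in the same class $a$. Apply Lemma 1 to $A_-$ at $u$ and $A_+$ at $u'$. With the evident notation, it shows that
$$\frac{g(a)}{g^-(u)\,g^+(u')}=\frac{g^+(u)}{g^+(u')}$$
is an integer. Exchanging $u$ and $u'$ shows that its inverse is also an integer, so $g^+(u)=g^+(u')$. By (1), $g^-(u)=g^-(u')$. By (3), the number of witnesses in each symmetry class is independent of the choice, and hence so is the collapse.
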